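\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}

\title{\bfseries The Critical Exponent in the Isoperimetric Inequality\\ for the $L_p$-Floating Area on the Sphere}
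\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study for which $p>0$ the geodesic ball of radius $\alpha$ in $\S^d$ maximizes the $L_p$-floating area among all convex bodies of its volume. Besau and Werner conjectured that it does for $p\geq1$. We show that, for every volume, the true range extends below $p=1$. It is $p\geq d/(d+\Lambda\tan^2\alpha)$, where $\Lambda=\Lambda_d(\alpha)$ lies between two positive absolute constants. No smoothness, symmetry or containment condition is imposed.

On $\S^2$ we solve the problem completely: $\Lambda=3$. In higher dimensions we give an explicit range that is asymptotically optimal, and obtain $\Lambda\to2$ as $d\cos^2\alpha\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The affine isoperimetric inequality says that, among convex bodies in $\R^d$ of given volume, ellipsoids maximize the boundary integral of $H^{1/(d+1)}$, where $H$ is the Gauss--Kronecker curvature; see \cite[Sec.~10.5]{Sch}. By H\"older's inequality, balls then maximize the integral of $H^\beta$ for $\frac1{d+1}\leq\beta\leq1$. For smaller $\beta>0$ there is no upper bound at all, as flat ellipsoids show.

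On the sphere $\S^d$, $d\geq2$, the role of affine surface area is played by the floating area of Besau \& Werner \cite{BW16}. It is the case $p=1$ of their \emph{$L_p$-floating area} \cite{BW},
\[
 \Omega_p^s(K)=\int_{\bd K}H^s_{d-1}(K,\bx)^{\frac p{d+p}}\,\vol^s_{\bd K}(\dint\bx),
\]
where $H^s_{d-1}$ is the generalized spherical Gauss--Kronecker curvature. Throughout, convex bodies have interior points and are \emph{proper}, that is, contained in an open hemisphere. We write $C(\alpha)$ for a geodesic ball of radius $\alpha$, and $C_K=C(\alpha_K)$ for one with the volume of $K$. It is conjectured in \cite{BW} that
\begin{equation}\label{eq:main}
 \Omega_p^s(K)\leq\Omega_p^s(C_K)
\end{equation}
for all $p\geq1$. The main theorem of that paper, \cite[Thm.~1.1]{BW}, confirms this for $d\geq3$ and bodies of class $\mathcal C^2_+$ that lie in the ball of radius $\arctan\sqrt{d(d-2)}$ about their GHS-center, or contain the concentric ball of radius $\arctan\sqrt d$. Basit, Hoehner, L\'angi \& Ledford \cite{BHLL} treated $p=1$ for smooth symmetric bodies in $\S^2$.

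At $p=0$ the isoperimetric inequality reverses \eqref{eq:main}, so a transition has to take place. For $0<p<1$, inequality \eqref{eq:main} is obtained in \cite[Thm.~6.5]{BW} when $d$ is odd and $\tan^2\alpha_K\geq d/p$. The spherical Alexandrov--Fenchel inequalities of Luo, Wei \& Zhou \cite{LWZ} extend that argument to all $d\geq3$. It gives no exponent $p<1$ unless $\tan^2\alpha_K>d$.

\subsection{The critical exponent}

We locate the transition for all dimensions and all volumes.

\begin{theorem}[Critical Exponent]\label{thm:A}
Let $d\geq2$ and $\alpha\in(0,\frac\pi2)$. There is a number $\Lambda_d(\alpha)$ such that, for $p>0$, inequality \eqref{eq:main} holds for all convex bodies $K\subset\S^d$ with $\alpha_K=\alpha$ if and only if
\[
 p\geq p_d(\alpha):=\frac d{d+\Lambda_d(\alpha)\tan^2\alpha}.
\]
It satisfies $\frac12\leq\Lambda_d(\alpha)\leq C_0$, where $C_0$ is an absolute constant. For $p>p_d(\alpha)$, equality holds in \eqref{eq:main} only for geodesic balls.
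\end{theorem}

In particular $p_d(\alpha)<1$. The range thus contains the conjectured one and, in contrast to Euclidean space, always goes beyond it. On $\S^2$ we determine it exactly.

\begin{theorem}[Optimal Range on $\S^2$]\label{thm:B}
We have $\Lambda_2\equiv3$. That is, every convex body $K\subset\S^2$ satisfies
\[
 \Omega_p^s(K)\leq\Omega_p^s(C_K)\qquad\text{for }p\geq\frac2{2+3\tan^2\alpha_K},
\]
and for each smaller $p>0$ this fails for some body of the same area. In the whole range, including the endpoint, equality holds only for geodesic balls.
\end{theorem}

In higher dimensions we have an explicit and asymptotically optimal bound.

\begin{theorem}[Asymptotically Optimal Range]\label{thm:C}
Let $d\geq2$, $\alpha\in(0,\frac\pi2)$ and $D:=d\cos^2\alpha$. Then
\[
 \Lambda_d(\alpha)\geq\frac{2\sqrt D}{\sqrt D+\sqrt2},\qquad\text{and}\qquad \Lambda_d(\alpha)\to2\quad\text{uniformly as }D\to\infty.
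\]
In particular, $d\,(1-p_d(\alpha))\to2\tan^2\alpha$ as $d\to\infty$ with $\alpha$ fixed.
\end{theorem}

We do not determine $\Lambda_d(\alpha)$ exactly for fixed $d\geq3$. On $\S^2$ the critical exponent is the one at which the second variation at the ball changes sign. This description is false in every higher dimension, see Remark \ref{rem:local}.

\subsection{Methods and related work}

The scheme of choosing a center variationally, applying the Blaschke--Santal\'o inequality in a chart and finishing with Jensen's inequality is due to Gao, Hug \& Schneider \cite{GHS}, and was adapted to the floating area in \cite{BW}. Both papers use the gnomonic chart. Hu, Li, Wan \& Xu \cite{HLWX} transferred affine inequalities to space forms by orthogonal projection; see also Xu \cite{Xu}. We project from a point at distance $\sqrt{d/2}$ from the center of the sphere. This adds a positive term to the second fundamental form, which we spend on lowering the exponent of the curvature.

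On $\S^2$ we study maximizers directly and prove a sharp estimate for the period of their curvature. Period estimates are the basis of Andrews' classification of homothetic solutions of curve flows \cite{And}. First integrals and closure conditions for related spherical curves are studied in \cite{GPT,MP}.

\medskip\noindent
\textbf{Organization of the paper.} Section 2 collects consequences of the dual isoperimetric inequalities. Section 3 proves \eqref{eq:main} for an explicit $p<1$, and Section 4 proves the sharp inequality on $\S^2$. Section 5 constructs bodies that violate \eqref{eq:main} and completes the proofs of the three theorems.

\section{Dual isoperimetric inequalities and monotonicity in $p$}

We abbreviate $n=d-1$, $H=H^s_{d-1}$, $c=\cos\alpha$, $s=\sin\alpha$ and $\tau=\tan^2\alpha$, where $\alpha=\alpha_K$. The measure of $\S^n$ is $\omega_n$, and $\av{\cdot}$ is the mean over $\S^n$. Besides $p$ we use the parameters
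\[
 \beta=\frac p{d+p},\qquad q=\frac{d(1-p)}p,\qquad\text{so that}\qquad p=\frac d{d+q},\qquad\frac1\beta=d+1+q.
\]
We put $I_\beta(K)=\int_{\bd K}H^\beta=\Omega^s_p(K)$. Thus $I_\beta(C(\alpha))=\omega_ns^{n(1-\beta)}c^{n\beta}$.

Let $K^*=\{\by\in\S^d:\bx\cdot\by\geq0\text{ for all }\bx\in K\}$, let $P$ denote the perimeter, and define $\alpha_P\leq\frac\pi2$ by $P(K)=\omega_n\sin^n\alpha_P$. The isoperimetric inequality is $\alpha_P\geq\alpha$. For $d\geq3$ we have
\begin{equation}\label{eq:dPI}
 P(K^*)\leq\omega_n\cos^n\alpha_P.
\end{equation}
Indeed, the spherical quermassintegral $\mathcal A_{d-3}(K)$ equals $(d-2)(\omega_n-P(K^*))$, see \cite[Sec.~3]{BW}. So \eqref{eq:dPI} is an identity for $d=3$. For $d\geq4$ it says that balls minimize $\mathcal A_{d-3}$ for given $\mathcal A_0=P$. This is \cite[Thm.~1.1]{LWZ} for smooth bodies, and follows in general by approximation.

The integral $I_1(K)$ is the mass of the absolutely continuous part of a curvature measure of total mass $P(K^*)$, see \cite[Sec.~6]{BW}. Hence
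\begin{equation}\label{eq:dII}
 I_1(K)\leq P(K^*)\leq\omega_nc^n=I_1(C_K).
\end{equation}
This also holds for $d=2$, where $P(K^*)=2\pi c$ by the Gauss--Bonnet theorem.

\begin{lemma}[Monotonicity]\label{lem:mono}
For fixed $K$, the set of $p>0$ satisfying \eqref{eq:main} is closed in $(0,\infty)$. If it contains $p_0$, then it contains all $p\geq p_0$. If in addition equality holds for some $p>p_0$, then equality holds for all $p\geq p_0$.
\end{lemma}
\begin{proof}
We may assume that $H>0$ on a set of positive measure. By H\"older's inequality, $\log(I_\beta(K)/I_\beta(C_K))$ is a finite convex function of $\beta\in(0,1]$. It is non-positive at $\beta=1$ by \eqref{eq:dII}. All three claims follow.
\end{proof}

The next statement is \cite[Thm.~6.5]{BW}, with \eqref{eq:dPI} now available in even dimensions.

\begin{proposition}\label{prop:large}
If $d\geq3$ and $q\leq\tau-d$, then \eqref{eq:main} holds.
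\end{proposition}
\begin{proof}
H\"older's inequality and \eqref{eq:dPI} give $I_\beta(K)\leq P(K)^{1-\beta}P(K^*)^\beta\leq I_\beta(C(\alpha_P))$. The function $t\mapsto I_\beta(C(t))$ decreases for $\tan^2t\geq d+q$, and $\alpha_P\geq\alpha$.
\end{proof}

\section{An isoperimetric inequality for $p<1$}

\subsection{Weighted centers and radial coordinates}

\begin{lemma}[Weighted Center]\label{lem:center}
Let $K\subset\S^d$ be a convex body and let $\psi:[0,1]\to(0,\infty)$ be continuous. There is $\bo\in\interior K\cap\interior K^*$ such that $\bmm:=\int_K\psi(\bx\cdot\bo)\,\bx\,\dint\bx$ is a positive multiple of $\bo$.
\end{lemma}
\begin{proof}
Let $\Psi'=\psi$, and let $\bo$ maximize $\int_K\Psi(\bx\cdot\bo)\,\dint\bx$ over $K^*$. Suppose that $\bz\in K$ and $\bz\cdot\bo=0$. Write the points of $K$ as $\bz\cos t+\xi\sin t$ with $\xi\perp\bz$ and $0\leq t\leq\rho_{\bz}(\xi)<\pi$. The substitution $r=\sin t$ gives
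\[
 \bmm\cdot\bz=\int_{\S^d\cap\bz^\perp}\int_0^{\sin\rho_{\bz}(\xi)}\psi(r\,\xi\cdot\bo)\,r^n\,\dint r\,\dint\xi>0.
\]
Since this holds for every $\bz\in K\cap\bo^\perp$, compactness shows that $(\bo+\varepsilon\bmm)/|\bo+\varepsilon\bmm|\in K^*$ for small $\varepsilon>0$. Along this path the functional has initial derivative $|\bmm|^2-(\bmm\cdot\bo)^2\geq(\bmm\cdot\bz)^2>0$, a contradiction.

Thus $\bo\in\interior K^*$, so $\bo$ is a critical point and $\bo=\bmm/|\bmm|$. This point is interior to $K$ because $\psi>0$.
\end{proof}

Fix $\bo\in\interior K\cap\interior K^*$ and write $\bd K=\{\bo\cos\rho(\xi)+\xi\sin\rho(\xi):\xi\in\S^n\}$, where $0<\rho<\frac\pi2$. With $J(t)=\int_0^t\sin^nr\,\dint r$, the definition of $\alpha$ reads $\av{J(\rho)}=J(\alpha)$. Put $v=\cos\rho$ and $g=\cot\rho$. The $1$-homogeneous extension of $g$ is the gauge of the gnomonic image of $K$, so it is convex. At the points where it is twice differentiable in Alexandrov's sense, set
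\[
 Q=\nabla^2g+g\,\Id\geq0,\qquad W=\Id+\sin^2\!\rho\;\nabla g\otimes\nabla g,\qquad f=\det Q,\qquad w=\sqrt{\det W},
\]
where $\nabla$ is the covariant derivative on $\S^n$. The inner unit normal of $\bd K$ is $w^{-1}\sin\rho\,(\bo-g\xi-\nabla g)$. The first and second fundamental forms are $\sin^2\!\rho\;W$ and $w^{-1}\sin^2\!\rho\;Q$. Hence $H=fw^{-(d+1)}$, and the area element is $w\sin^n\!\rho\,\dint\xi$. Since $1-(d+1)\beta=q\beta$, we obtain
\begin{equation}\label{eq:radial}
 I_\beta(K)=\omega_n\av{f^\beta w^{q\beta}\sin^n\!\rho}.
\end{equation}

\subsection{The inequality}

\begin{theorem}[$L_p$-Floating Area Inequality]\label{thm:explicit}
Let $d\geq2$, let $K\subset\S^d$ be a convex body, and put
\[
 b=\sqrt{d/2},\qquad q=\frac{2bc}{1+bc}\,\tau.
\]
Then \eqref{eq:main} holds for $p=d/(d+q)$, with equality if and only if $K$ is a geodesic ball.
\end{theorem}
\begin{proof}
Choose $\bo$ by Lemma \ref{lem:center} for $\psi(t)=(1+bt)(b+t)^{-d-2}$, and let
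\[
 N=g+b\sqrt{1+g^2}=\frac{b+v}{\sin\rho},\qquad F=\det(\nabla^2N+N\,\Id).
\]
The homogeneous extension $g(\xi)+b\sqrt{|\xi|^2+g(\xi)^2}$ is convex, so $N$ is the gauge of a convex body $E\subset\R^d$. This body is the central projection of $K$ from the point $-b\bo$. Since
\[
 N^{-d-1}=(d+1)\int_0^\rho\psi(\cos t)\sin^dt\,\dint t,
\]
the choice of $\bo$ gives $\av{N^{-d-1}\xi}=0$. In other words, $E$ has its centroid at the origin, and the Blaschke--Santal\'o inequality yields $\vol_d(E)\vol_d(E^\circ)\leq(\omega_n/d)^2$. The body $E^\circ$ has support function $N$, and $F$ is the density of the absolutely continuous part of its surface area measure. Therefore
\begin{equation}\label{eq:BS}
 \av{NF}\av{N^{-d}}\leq1.
\end{equation}

Differentiation gives, almost everywhere,
\[
 \nabla^2N+N\,\Id=(1+bv)\,Q+b\sin\rho\;W.
\]
Let $\theta=c(1+bc)/(b+c)$, so that $1-\theta=bs^2/(b+c)$ and $q=2(1-\theta)/\theta$. By Minkowski's determinant inequality and the weighted inequality of arithmetic and geometric means,
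\begin{equation}\label{eq:AMGM}
 F^{\frac1n}\geq(1+bv)f^{\frac1n}+b\sin\rho\;w^{\frac2n}
 \geq\Big(\frac{1+bv}\theta\Big)^{\theta}\Big(\frac{b\sin\rho}{1-\theta}\Big)^{1-\theta}\big(f^\theta w^{2(1-\theta)}\big)^{\frac1n}.
\end{equation}
Both steps are equalities when $\rho\equiv\alpha$.

Put $\lambda=1/(2+n\theta)$. Then $\theta\lambda=\beta$, $2(1-\theta)\lambda=q\beta$ and $n\theta\lambda=1-2\lambda$. Raising \eqref{eq:AMGM} to the power $n\lambda$, we find
\[
 f^\beta w^{q\beta}\sin^n\!\rho\leq C\,(NF)^\lambda\Big(\frac{\sin^d\rho}{b+v}\Big)^{\lambda}\Big(\frac{\sin^d\rho}{1+bv}\Big)^{1-2\lambda},
\]
where $C=[\theta^\theta((1-\theta)/b)^{1-\theta}]^{n\lambda}$. Now \eqref{eq:radial}, H\"older's inequality and \eqref{eq:BS} give
\begin{equation}\label{eq:three}
 I_\beta(K)\leq C\omega_n\av{\frac{\sin^d\rho}{(b+v)^d}}^{-\lambda}\av{\frac{\sin^d\rho}{b+v}}^{\lambda}\av{\frac{\sin^d\rho}{1+bv}}^{1-2\lambda},
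\end{equation}
again with equality when $\rho\equiv\alpha$.

We regard the three integrands as functions of $J=J(\rho)$, and note that $v$ decreases as $J$ increases. The first has derivative $d(1+bv)(b+v)^{-d-1}$. This is strictly decreasing in $v\geq0$ because $b^2<d+1$, so the first integrand is strictly convex in $J$. For $\kappa\in\{b,1/b\}$ we compute
\[
 \frac{\dint}{\dint v}\,\frac{\dint}{\dint J}\,\frac{\sin^d\rho}{1+\kappa v}
 =\frac{\dint}{\dint v}\Big(d\,\frac{v}{1+\kappa v}+\frac{\kappa(1-v^2)}{(1+\kappa v)^2}\Big)
 =\frac{d-2\kappa^2+(d-2)\kappa v}{(1+\kappa v)^3}\geq0.
\]
So the other two integrands are concave in $J$. By Jensen's inequality, the right-hand side of \eqref{eq:three} is at most its value for $\rho\equiv\alpha$, which is $I_\beta(C_K)$. Equality forces $\rho$ to be constant.
\end{proof}

\section{The sharp inequality on $\S^2$}

\subsection{An inequality in one variable}

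The period estimate rests on the following lemma.

\begin{lemma}\label{lem:key}
Let $\gamma>2$ and $a>1$. Put
\[
 U(z)=(1-z)^2-a^2z^2,\qquad\Phi(z)=U(z)(1+\gamma z)^{2/\gamma},
\]
and let $\mathcal I$ be the largest interval around $0$ on which $U(z)$ and $1+\gamma z$ are positive. If $z_-<0<z_+$ lie in $\mathcal I$ and $\Phi(z_-)=\Phi(z_+)$, then
\[
 \Big(\frac1{z_+}-\frac1{z_-}\Big)\sqrt{1-\Phi(z_\pm)}>a+\sqrt{3(\gamma+1)}.
\]
\end{lemma}
\begin{proof}
Write $\gamma+1=3a_0^2$, so that $a_0>1$, and put $M=(a+3a_0)/2$. It suffices to find $\mu\in\R$ with
\begin{equation}\label{eq:mu}
 (1+\mu z)\,\frac{\sqrt{1-\Phi(z)}}{|z|}>M\qquad\text{for all }z\in\mathcal I\setminus\{0\},
\end{equation}
because $\mu$ cancels when we add the instances $z=z_\pm$. Note that $-1/\gamma<z<1/(1+a)$ on $\mathcal I$.

Let $r=\frac23(\gamma-1)$ and $\kappa=2-2/\gamma$. The binomial series and Euler's integral give, for $z>-1/\gamma$,
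\[
 1+2z-(1+\gamma z)^{2/\gamma}=(\gamma-2)z^2\,{}_2F_1(1,\kappa;3;-\gamma z)=(\gamma-2)z^2\,\mathbb E\,\frac1{1+\gamma zY},
\]
where $Y$ has the Beta$(\kappa,3-\kappa)$ distribution. Since $\gamma\,\mathbb EY=r$, Jensen's inequality yields
\[
 (1+\gamma z)^{2/\gamma}<V(z):=1+2z-\frac{(\gamma-2)z^2}{1+rz}\qquad(z\neq0).
\]
Hence $(1-\Phi)/z^2>G:=(1-UV)/z^2$ on $\mathcal I\setminus\{0\}$. Set
\[
 A=a^2+3a_0^2,\qquad B=(2+r)a^2-rA=2\big(a^2-(\gamma-1)a_0^2\big).
\]
Then $4A-3(a-a_0)^2=4M^2$, and expanding $UV$ gives
\begin{equation}\label{eq:G}
 G(z)=\frac{A+(2+r)a^2z+\frac{\gamma+2}3(a^2-1)z^2}{1+rz}
 =A+Bz+\frac{(\gamma-2)\big((1+r)^2-a^2\big)z^2}{1+rz}.
\end{equation}
We distinguish four cases, which together cover all $a>1$.

\emph{Case 1: $a\geq3a_0$.} For $z\neq0$ we have $(1-z)(1+\gamma z)^{1/\gamma}<e^{-z}e^z=1$, and therefore $1-\Phi>a^2z^2/(1-z)^2$. Since $a\geq M$, we may take $\mu=-1$.

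\emph{Case 2: $B\leq0$.} Here $\nu:=(2+r)a^2/A\in(0,r]$, and we take $\mu=(r-\nu)/2$. As $r<\gamma$, the functions $1+\nu z$ and $1+\mu z$ are positive on $\mathcal I$, and
\[
 (1+\nu z)(1+\mu z)^2-(1+rz)=\mu z^2\big(2\nu+\mu(1+\nu z)\big)\geq0.
\]
The first expression in \eqref{eq:G} now shows that $(1+\mu z)^2G\geq A\geq M^2$.

In the remaining two cases we find numbers $X_-<0<X_+$ and a concave function $G_1$ on $[1/X_-,1/X_+]$ such that
\[
 X_+-X_-\geq2M,\qquad G_1(1/X_\pm)\geq X_\pm^2,\qquad G_1\leq G\ \text{ at points of }\mathcal I.
\]
This implies \eqref{eq:mu}. Indeed, $z^2G<1$ on $\mathcal I$, so $\mathcal I$ lies between $1/X_-$ and $1/X_+$. For $\mu=-(X_++X_-)/2$, the function $(1+\mu z)\sqrt{G_1(z)}$ is at least $M$ at these two points. It is positive and log-concave between them, so it is at least $M$ throughout.

\emph{Case 3: $B>0$ and $a\leq1+r$.} Take $G_1=A+Bz$, which is at most $G$ on $\mathcal I$ by \eqref{eq:G}. We have $a>a_0$, and the value of $At-t^3$ at $t=a-a_0$ is $2a_0(a^2-a_0^2)\geq B$. So $At-t^3=B$ for some $t\in(0,a-a_0]$, and
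\[
 X^3-AX-B=(X+t)(X^2-tX+t^2-A).
\]
The quadratic factor has roots $X_-<0<X_+$. They satisfy $G_1(1/X_\pm)=X_\pm^2$ and $(X_+-X_-)^2=4A-3t^2\geq4M^2$.

\emph{Case 4: $1+r<a<3a_0$.} Take $X_+=1+a$, $X_-=1-3a_0$ and $G_1=G$. Since $|X_-|>a-1>r$, the second expression in \eqref{eq:G} is concave on $[1/X_-,1/X_+]$. Moreover $U(1/X_+)=0$, $U(1/X_-)>0$, and
\[
 V(1/X_-)=\frac{3a_0-3}{3a_0-1}\Big(1-\frac{a_0+1}{3a_0-1-r}\Big)<0,
\]
because $r=2a_0^2-\frac43>2a_0-2$. Hence $G(1/X_\pm)\geq X_\pm^2$.
\end{proof}

\subsection{Maximizers and their period}

\begin{lemma}[Existence and First Integrals]\label{lem:EL}
Let $\beta\in(0,1)$ and $\alpha\in(0,\frac\pi2)$. Then $I_\beta$ attains its maximum among convex bodies $K\subset\S^2$ with $\alpha_K=\alpha$. Every maximizer has a smooth boundary with curvature $k>0$, and there are $\ba\in\R^3$ and $\lambda_1\in\R$ such that
\begin{equation}\label{eq:EL}
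 \beta k^{\beta-1}=\ba\cdot\bx+\lambda_1,\qquad(1-\beta)k^\beta=\ba\cdot\by
\end{equation}
at every $\bx\in\bd K$, where $\by$ is the inner unit normal.
\end{lemma}
\begin{proof}
The closed convex sets of the given area form a compact family, consisting of convex bodies and lunes. Their length measure $\sigma_K$ and curvature measure $\kappa_K$ depend weakly continuously on $K$, see \cite[Sec.~6.5]{SW}, and $H$ is the density of the absolutely continuous part of $\kappa_K$. By Young's inequality and Lusin's theorem,
\[
 I_\beta(K)=\inf_h\Big(\beta\int h^{\beta-1}\,\dint\kappa_K+(1-\beta)\int h^\beta\,\dint\sigma_K\Big),
\]
where $h$ runs over the positive continuous functions on $\S^2$. So $I_\beta$ is upper semicontinuous. It vanishes on lunes, hence its maximum is attained at a convex body.

Let $K$ be a maximizer. Parametrize the closed curve of pairs $(\bx,\by)\in\bd K\times\bd K^*$ with $\bx\cdot\by=0$ by the sum $t$ of the arc lengths of $\bx$ and $\by$. With $\bT=\by\times\bx$ and a measurable function $\eta(t)\in[0,1]$, we have
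\begin{equation}\label{eq:control}
 \dot\bx=(1-\eta)\bT,\qquad\dot\by=-\eta\bT,\qquad\dot\bT=-(1-\eta)\bx+\eta\by.
\end{equation}
Furthermore $I_\beta(K)=\int\eta^\beta(1-\eta)^{1-\beta}\,\dint t$, and the area constraint is $\int\eta\,\dint t=2\pi c$.

Every closed trajectory of \eqref{eq:control} that is uniformly close to this one also comes from a convex body. Indeed, in a gnomonic chart the point moves forward along a direction that turns monotonically through the total angle $2\pi$. We may therefore apply Pontryagin's maximum principle with fixed endpoints and free terminal time \cite[Ch.~12]{AS}. The system is left-invariant on $\mathrm{SO}(3)$, with angular velocity $(1-\eta)\by+\eta\bx$, so its adjoint variable is represented by a constant vector $\ba$. We obtain constants $(\lambda_0,\lambda_1,\ba)\neq0$, with $\lambda_0\in\{0,1\}$, such that for almost all $t$ the value $\eta(t)$ maximizes
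\[
 \eta\mapsto\lambda_0\,\eta^\beta(1-\eta)^{1-\beta}-(1-\eta)\,\ba\cdot\by(t)-\eta\,(\ba\cdot\bx(t)+\lambda_1)
\]
on $[0,1]$, and the maximum is zero.

Suppose that $\lambda_0=0$. The set $\mathcal S=\{0<\eta<1\}$ has positive measure, since $I_\beta(K)>0$. Almost everywhere on $\mathcal S$ we have $\ba\cdot\by=\ba\cdot\bx+\lambda_1=0$, and in particular $\ba\neq0$. The derivative of a Lipschitz function vanishes almost everywhere on a level set. So, almost everywhere on $\mathcal S$, we get in turn $\ba\cdot\bT=0$, $\bx=\pm\ba/|\ba|$ and $\dot\bx=0$. This contradicts $\eta<1$.

Thus $\lambda_0=1$, and the maximum is attained inside $(0,1)$. With $k=\eta/(1-\eta)$, the vanishing of the function and of its derivative is \eqref{eq:EL}. So $\eta$ is a smooth function of $\by$ with values in $(0,1)$, and smoothness follows from \eqref{eq:control}.
\end{proof}

\begin{theorem}[Sharp Inequality on $\S^2$]\label{thm:plane}
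Let $d=2$ and $q=3\tau$, that is, $\beta=c^2/3$. Then \eqref{eq:main} holds, with equality if and only if $K$ is a geodesic ball.
\end{theorem}
\begin{proof}
Suppose that a maximizer $K$ is not a geodesic ball. In the notation of Lemma \ref{lem:EL}, put
\[
 \bo=\ba/|\ba|,\qquad u=\by\cdot\bo,\qquad v=\bx\cdot\bo,\qquad v_*=-\lambda_1/|\ba|,\qquad\gamma=1/\beta-1>2.
\]
By \eqref{eq:EL} we have $u>0$, so $\bo\in\interior K$, and
\begin{equation}\label{eq:uv}
 v-v_*=\frac u{\gamma k}=\mathrm{const}\cdot u^{-\gamma}.
\end{equation}
Define $\chi\in(-\frac\pi2,\frac\pi2)$ by $u=\sqrt{1-v^2}\cos\chi$ and $\bT\cdot\bo=\sqrt{1-v^2}\sin\chi$. We parametrize $\bd K$ by the polar angle $\varphi$ about $\bo$. The length element is $(1-v^2)\,\dint\varphi/u$, so \eqref{eq:control} gives
\begin{equation}\label{eq:ode}
 v'=(1-v^2)\tan\chi,\qquad\chi'=\kappa-v,\qquad\text{where }\kappa:=\frac{k(1-v^2)}u=\frac{1-v^2}{\gamma(v-v_*)}.
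\end{equation}
The total curvature is $\int_0^{2\pi}\kappa\,\dint\varphi=2\pi c$.

By \eqref{eq:uv}, $\cos^{-2}\chi$ is a constant multiple of $(1-v^2)(v-v_*)^{2/\gamma}$. This function is strictly log-concave on $(\max\{-1,v_*\},1)$ and vanishes at both ends. Its maximum point $v_0$ satisfies $\gamma v_0(v_0-v_*)=1-v_0^2$, so $0<v_0<1$. Put $a=1/v_0$ and $z=v_0(v-v_0)/(1-v_0^2)$. In the notation of Lemma \ref{lem:key}, we then have $z\in\mathcal I$ and
\begin{equation}\label{eq:z}
 v=\frac{1+(a^2-1)z}a,\qquad\kappa=\frac{U(z)}{a(1+\gamma z)},\qquad\Phi(z)=\frac{\cos^2\chi_0}{\cos^2\chi}
\end{equation}
for a constant $\chi_0\in(0,\frac\pi2)$.

The non-constant solution $(z,\chi)$ runs around the oval defined by the last equation, say $m$ times for $0\leq\varphi\leq2\pi$. In each round $v$ has exactly two critical points, and by \eqref{eq:EL} so does $k$. The four-vertex theorem holds for simple closed spherical curves, by stereographic projection. Hence $m\geq2$.

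The first two equations in \eqref{eq:z} give $(1+\gamma z)\kappa=(1-z)v-az$. With \eqref{eq:ode} this becomes
\[
 a+(\gamma+1)\kappa=\Big(1-\frac1z\Big)\chi'\qquad(z\neq0).
\]
Thus $\chi$ increases from $-\chi_0$ to $\chi_0$ on the branch $z=z_-(\chi)<0$, and decreases back on the branch $z=z_+(\chi)>0$. We integrate over one round and apply Lemma \ref{lem:key}:
\begin{align*}
 \frac{2\pi}m\big(a+(\gamma+1)c\big)&=\int_{-\chi_0}^{\chi_0}\Big(\frac1{z_+}-\frac1{z_-}\Big)\dint\chi\\
 &>\big(a+\sqrt{3(\gamma+1)}\big)\int_{-\chi_0}^{\chi_0}\frac{\cos\chi\,\dint\chi}{\sqrt{\sin^2\chi_0-\sin^2\chi}}
 =\pi\big(a+\sqrt{3(\gamma+1)}\big).
\end{align*}
Since $\gamma+1=3/c^2$, we have $(\gamma+1)c=\sqrt{3(\gamma+1)}$. So $m<2$, a contradiction.
\end{proof}

\section{Optimality of the range}

We compare the geodesic ball with three families of the same volume: small perturbations, flat spherical ellipsoids, and lenses.

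\begin{proposition}[Second Variation]\label{prop:local}
If $q>(2d-\frac2d)\tau$, then \eqref{eq:main} fails for some $K$ with $\alpha_K=\alpha$.
\end{proposition}
\begin{proof}
Let $K_t$ be a smooth volume-preserving deformation of $C(\alpha)$ with outer normal speed $h_t$. Let $h_0$ be a spherical harmonic of degree $j\geq2$ with $\av{h_0^2}=1$, and put $\ell=j(j+d-2)-n\geq d+1$. Denote by $\sigma_i$ the elementary symmetric functions of the principal curvatures. The standard variation formulas are
\[
 P'=\int\sigma_1h_t,\qquad I_1'=-\int\sigma_{n-1}h_t,\qquad\sigma_1'\big|_{t=0}=-\frac{\Delta_{\S^n}h_0+nh_0}{s^2}=\frac{\ell h_0}{s^2}.
\]
Since $\int h_t=0$ for all $t$, we may subtract from $\sigma_1$ and $\sigma_{n-1}$ their constant initial values before differentiating again. At $t=0$ this gives $P'=I_1'=0$ and
\[
 (\log P)''=\frac\ell{s^2},\qquad(\log I_1)''=-\frac{(d-2)\ell}{c^2},\qquad(\log H)'=\frac{\ell h_0}{sc}.
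\]
Expanding $H^\beta$ about the mean value $I_1/P$ of $H$, we get
\[
 I_\beta=P^{1-\beta}I_1^\beta\Big(1-\frac{\beta(1-\beta)\ell^2}{2s^2c^2}\,t^2+o(t^2)\Big).
\]
Therefore, at $t=0$, we have $I_\beta'=0$ and
\begin{equation}\label{eq:second}
 (\log I_\beta)''=\frac{\beta(1-\beta)\ell}{s^2}\Big[q-\Big(d+1+\frac{d-2}{1-\beta}\Big)\tau-\frac{\ell-d-1}{c^2}\Big].
\end{equation}
Take $j=2$, so that $\ell=d+1$. As $q>0$ implies $1/(1-\beta)<(d+1)/d$, the bracket is positive.
\end{proof}

\begin{proposition}[Flat Ellipsoids]\label{prop:ell}
For every $\Lambda>2$ there is $D_0$ with the following property. If $D=dc^2\geq D_0$ and $q=\Lambda\tau$, then \eqref{eq:main} fails for some $K$ with $\alpha_K=\alpha$.
\end{proposition}
\begin{proof}
Fix $1<L<\Lambda/2$. Implied constants depend only on $\Lambda$ and $L$. Note that $d\geq D$ and $\tau/d\leq1/D$. Define $K$ by $g(\xi)=|A\xi|$, where $A=\operatorname{diag}(\cot a_1,\dots,\cot a_d)$. We take $a_2=\dots=a_d=a$ with $\tan^2a=L\tau$, and choose $a_1\in(0,\alpha)$ so that $\alpha_K=\alpha$. Then $\rho\leq a$ and
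\begin{equation}\label{eq:a}
 \frac{c^2}{\cos^2a}=1+(L-1)s^2,\qquad\frac{s^2}{\sin^2a}=1-\frac{L-1}Lc^2.
\end{equation}
We have $f=(\det A)^2g^{-d-1}$. In terms of the unit vector $\zeta$ with $\zeta_i=\xi_i\sin\rho/\sin a_i$, we also have
\[
 gw=|A\zeta|,\qquad v^2=\sum_i\zeta_i^2\cos^2a_i,\qquad\sin^d\!\rho\,\dint\xi=\Pi s^d\,\dint\zeta,\quad\text{where }\Pi:=\prod_i\frac{\sin a_i}s.
\]
Let $\nu$ be the probability measure proportional to $\dint\zeta/v$. By \eqref{eq:radial},
\begin{equation}\label{eq:ratio}
 \frac{I_\beta(K)}{I_\beta(C_K)}=Z\,(\tan^d\!\alpha\,\det A)^{2\beta}\int(|A\zeta|\tan\alpha)^{q\beta}\,\dint\nu,
 \qquad Z:=\frac c{s^d}\av{\frac{\sin^d\rho}{\cos\rho}}_{\!\xi}=\Pi\av{\frac cv}_{\!\zeta}.
\end{equation}
We estimate the three factors.

The derivative of $\sin^d\!t/\cos t$ is $(d+\tan^2t)\sin^nt$, so this function lies between $d\,J(t)$ and $(d+\tan^2t)J(t)$. Since $\av{J(\rho)}=J(\alpha)$, it follows that $|\log Z|\leq L\tau/d$.

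Next, $\av{v^2}_\zeta\leq(1+nc^2)/d=c^2(1+\tau/d)$, so $\av{c/v}_\zeta\geq(1+\tau/d)^{-1/2}$. Hence $\log\Pi\leq(L+1)\tau/d$, and \eqref{eq:a} gives
\[
 2\log(\tan^d\!\alpha\,\det A)\geq2n\log\frac{\cos a}c-2\log\Pi\geq-\tau\big((L-1)D+O(1)\big).
\]

Finally, \eqref{eq:a} gives
\[
 \log\frac s{\sin a_1}=n\log\frac{\sin a}s-\log\Pi\geq\frac{L-1}{2L}D-O(1).
\]
In particular $\cos a_1\geq\frac12$ for large $D$, and then $|A\zeta|\tan\alpha\geq\sqrt d\,|\zeta_1|\,s/(2\sqrt D\sin a_1)$. Since $c/v\leq\sqrt L$, the measure $\nu$ has density $O(1)$ with respect to the uniform probability measure. Under the latter, $\sqrt d\,\zeta_1$ has a uniformly bounded density for $d\geq3$. So $\int\log(\sqrt d\,|\zeta_1|)\,\dint\nu\geq-O(1)$.

Applying Jensen's inequality to the integral in \eqref{eq:ratio}, we arrive at
\[
 \frac1{\beta\tau}\log\frac{I_\beta(K)}{I_\beta(C_K)}\geq(L-1)\Big(\frac\Lambda{2L}-1\Big)D-O(\log D),
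\]
which is positive for large $D$.
\end{proof}

\begin{proposition}[Lenses]\label{prop:lens}
For every $D_0\geq2$ there is $\Lambda$ with the following property. If $D=dc^2\leq D_0$, $d\geq2D_0$ and $q=\Lambda\tau$, then \eqref{eq:main} fails for some $K$ with $\alpha_K=\alpha$.
\end{proposition}
\begin{proof}
Here $c^2\leq\frac12$, and constants $C$ depend only on $D_0$. Let $\cos R=\varepsilon c$ with $0<\varepsilon<1$. Let $K$ be the intersection of two balls of radius $R$ whose centers are at distance $2\phi$, with $\phi$ chosen so that $\alpha_K=\alpha$. In polar coordinates about either center, the corresponding face of $K$ is given by $\xi_1\geq\cot R\tan\phi$. Thus, with $\xi$ uniform on $\S^n$,
\begin{equation}\label{eq:lens}
 P(K)=\omega_n\sin^n\!R\;\,\mathbb P(|\xi_1|\geq\cot R\tan\phi),\qquad I_\beta(K)=P(K)\cot^{n\beta}\!R.
\end{equation}
Since $K$ lies in a lune of angle $\pi-2\phi$, comparing volumes gives $2\phi/\pi\leq\mathbb P(|x_1|<c)$, with $\bx$ uniform on $\S^d$. The variable $\sqrt d\,x_1$ has a uniformly bounded density and is asymptotically Gaussian. So this probability is at most $C\sqrt D$, and it is bounded away from $1$ in terms of $D_0$. Hence $\tan\phi\leq C\sqrt D$.

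As $\cot R\leq\sqrt2\,\varepsilon c$, we get $P(K)\geq\omega_n(1-C\varepsilon D)$. Fix $\varepsilon=\varepsilon(D_0)$ so small that this is at least $\omega_ne^{-D/8}$. We also have $s^n\leq e^{-D/4}$, $\cot R\geq\frac\varepsilon2\cot\alpha$ and $n\beta\leq2D/\Lambda$. Therefore
\[
 \log\frac{I_\beta(K)}{I_\beta(C_K)}\geq\frac D8-\frac{2D}\Lambda\log\frac2\varepsilon,
\]
which is positive for $\Lambda>16\log(2/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Consider the set of $p>0$ for which \eqref{eq:main} holds for all $K$ with $\alpha_K=\alpha$. By Lemma \ref{lem:mono}, Theorem \ref{thm:explicit} and Proposition \ref{prop:local}, it is a half-line $[p_d(\alpha),\infty)$, and the corresponding number $\Lambda_d(\alpha)$ satisfies
\begin{equation}\label{eq:bounds}
 \frac{2\sqrt D}{\sqrt D+\sqrt2}\leq\Lambda_d(\alpha)\leq2d-\frac2d.
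\end{equation}
If $K$ gives equality for some $p>p_d(\alpha)$, then by Lemma \ref{lem:mono} it gives equality in Theorem \ref{thm:explicit}, so it is a geodesic ball. For $d=2$, the upper bound in \eqref{eq:bounds} and Theorem \ref{thm:plane} prove Theorem \ref{thm:B}. The lower bound in \eqref{eq:bounds} and Proposition \ref{prop:ell} prove Theorem \ref{thm:C}.

It remains to bound $\Lambda_d(\alpha)$ uniformly for $d\geq3$. If $\tau\geq2d$, then $\Lambda_d(\alpha)\geq\frac12$ by Proposition \ref{prop:large}. Otherwise $D=d/(1+\tau)\geq\frac13$, and \eqref{eq:bounds} gives $\Lambda_d(\alpha)\geq2/(1+\sqrt6)>\frac12$. For the upper bound, take $D_0\geq2$ from Proposition \ref{prop:ell} with $\Lambda=3$. That proposition covers $D\geq D_0$, inequality \eqref{eq:bounds} covers $d\leq2D_0$, and Proposition \ref{prop:lens} covers the rest.
\end{proof}

\begin{remark}[The second variation does not give the threshold for $d\geq3$]\label{rem:local}
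Fix $d\geq3$. If $q\leq(2d-1)\tau$, then \eqref{eq:second} is negative for all $j\geq2$. Now let $c\to0$ for the lenses above, with $\varepsilon$ and $\Lambda=q/\tau$ fixed. To first order, equality of volumes means $\varepsilon c+\phi\av{|\xi_1|}=c+o(c)$. The density of $|\xi_1|$ at $0$ is $n\av{|\xi_1|}$, so \eqref{eq:lens} gives
\[
 \log\frac{I_\beta(K)}{I_\beta(C_K)}=nc^2\Big(\frac{(1-\varepsilon)^2}2+\frac{\log\varepsilon}\Lambda+o(1)\Big).
\]
With $\varepsilon=0.3$ we find $\Lambda_d(\alpha)<4.92<2d-1$ for $\alpha$ close to $\frac\pi2$. There the ball ceases to be the maximizer while its second variation is still negative.
\end{remark}

\begin{remark}[What is the best absolute constant?]
Theorems \ref{thm:A} and \ref{thm:C} place the infimum of $\Lambda_d(\alpha)$ over all $d$ and $\alpha$ in $[\frac12,2]$. We do not know whether it equals $2$.
\end{remark}

\end{document}
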